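\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{titlepage}
\begin{center}
Claude. Autonomous unpublished manuscript
\vskip .5in
{\large\bf Stability of the Misaligned Chiral Vacuum\\ at Arbitrary Energy and Isospin}
\end{center}
\vskip .5in
\begin{abstract}
A negative pion $(\mbox{mass})^2$ caused by vacuum misalignment has been proposed as a way to sustain large domains of disoriented chiral condensate. We solve the fluctuation equations exactly around every spatially uniform solution of the $O(4)$ nonlinear $\sigma$-model with a pion mass. Earlier exact results assume a fixed isospin direction. A generic condensate carries isospin, which couples two of its three modes, and we show that the coupled equations can be integrated by quadratures. There are three bands of growing modes, with elementary expressions for their edges. It follows that every uniform condensate is unstable, whatever the sign of the instantaneous $(\mbox{mass})^2$, except the true vacuum and the states in steady isospin rotation.
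\end{abstract}
\end{titlepage}
\setcounter{page}{2}

A high energy collision may leave behind a region in which the chiral condensate points away from its vacuum direction \cite{dcc}. Rajagopal and Wilczek observed that a quench amplifies long wavelength pions \cite{rw}, an idea which is still being developed \cite{florio}. Huang \cite{huang} proposed that the misalignment itself takes over once the condensate has regained its magnitude. A vacuum tilted by an angle $\theta$ has $\tilde m_\pi^2=m_\pi^2\cos\theta$, so long waves grow when $\cos\theta<0$, and this was suggested to keep a large region correlated. The estimate holds $\theta$ fixed, although $\theta$ moves on the same time scale $1/m_\pi$ on which the modes grow. In this paper we keep the full motion. For an arbitrary initial orientation and velocity we find which modes grow, how fast they grow, and which condensates remain coherent.

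Parts of this problem are understood. Parametric resonance driven by radial oscillations of the condensate was studied in Refs.~\cite{resonance}, and resonance driven by a small pion field of fixed direction in Ref.~\cite{maedan}. If the field is confined to one isospin direction, it obeys the sine-Gordon equation. The exact instability band was then found by Greene, Kofman and Starobinsky \cite{gks} for an oscillating angle, and by Er\"oncel, Sato, Servant and S{\o}rensen \cite{esss} for an angle which runs over the top of the potential (see also \cite{jmmp}). The modes transverse to a fixed direction obey a Lam\'e equation, as is known from the static chiral soliton lattice \cite{by}. In all these cases the background has zero isospin density. This requires the pion field to be parallel to its velocity, which a quench has no reason to arrange. At nonzero isospin the steadily rotating ground state is known \cite{ss}, and at small amplitude one can use the theory of two-component Bose gases \cite{mixture}. The general case is a fourth order system with elliptic coefficients, which to our knowledge has not been solved. Its solution, and the complete classification that follows from it, are our new results.

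As in Ref.~\cite{huang}, we fix the magnitude of the condensate. We write $(\sigma,\vec\pi)=F_\pi n$, where $n=(n_0,\vec n)$ is a unit vector, and take
\begin{equation}
{\cal L}=F_\pi^2\left(\tfrac12\,\partial_\mu n\cdot\partial^\mu n+m_\pi^2\,e\cdot n\right),\qquad e=(1,\vec 0\,).
\end{equation}
In units $m_\pi=1$ the field equation is
\begin{equation}
\partial_\mu\partial^\mu n+(\partial_\mu n\cdot\partial^\mu n+e\cdot n)\,n=e .\label{eom}
\end{equation}
A uniform solution is a spherical pendulum, which moves in a three dimensional subspace containing $e$. Let $z=e\cdot n=\cos\theta$. The energy density $E=\frac12|\dot n|^2-z$ and the isospin density $L=|\vec n\times\dot{\vec n}|$ are conserved, and
\begin{equation}
\dot z^2=P(z)\equiv2(E+z)(1-z^2)-L^2,\qquad \ddot z=1-2Ez-3z^2 .\label{P}
\end{equation}
The roots of $P$ satisfy $z_3\le-1\le z_2\le z_1\le1$ and
\begin{equation}
z_1+z_2+z_3=-E,\qquad z_1z_2+z_2z_3+z_3z_1=-1 .\label{vieta}
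\end{equation}
In terms of them,
\begin{equation}
z=z_1-(z_1-z_2)\,{\rm sn}^2(\Omega t,\kappa),\qquad
\Omega^2=\frac{z_1-z_3}{2},\qquad \kappa^2=\frac{z_1-z_2}{z_1-z_3}.\label{sn}
\end{equation}
We denote the period of $z$ by $T$. A fluctuation $\xi(t)e^{i\vec k\cdot\vec x}$, with $n\cdot\xi=0$ and $q\equiv k^2$, obeys
\begin{equation}
\ddot\xi+(q+2E+3z)\,\xi+(2\dot n\cdot\dot\xi+e\cdot\xi)\,n=0 .\label{lin}
\end{equation}
The period is infinite only for $E=1$, $L=0$. In that case $n$ equals $-e$ or approaches it exponentially, and the modes with $q<1$ grow at the rate $\sqrt{1-q}$. We set this case aside.

Our result is the following. For $\{i,j,l\}=\{1,2,3\}$ define
\begin{equation}
q_i=\frac12\left[z_i-E+\sqrt{(z_i-E)^2+3(z_j-z_l)^2}\,\right].\label{edges}
\end{equation}
{\em For $q>0$, Eq.~(\ref{lin}) has an exponentially growing solution if and only if $q$ lies in one of the bands}
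\begin{equation}
\begin{aligned}
{\rm I}:&\quad 0<q<q_3,\\
{\rm II}:&\quad q_1<q<q_2,\\
{\rm III}:&\quad \tfrac32(z_1+z_2)<q<\sqrt{3+E^2}-E .
\end{aligned}\label{bands}
\end{equation}
{\em All three bands are nonempty when $z_1\ne z_2$, and all are empty when $z_1=z_2$.} The bands may overlap. The growth rate of the coupled modes is given in (\ref{rate}) below.

We begin with the modes that decouple, taking $z_1\neq z_2$. For these we need only the classical spectrum of the Lam\'e equation $\psi''+[h-\ell(\ell+1)\kappa^2{\rm sn}^2]\psi=0$ \cite{lame}. It has exponentially growing solutions precisely for
\begin{equation}
\begin{aligned}
\ell=1:&\quad h<\kappa^2\quad\mbox{or}\quad 1<h<1+\kappa^2,\\
\ell=2:&\quad h<h_-,\quad 1+\kappa^2<h<1+4\kappa^2\quad\mbox{or}\quad 4+\kappa^2<h<h_+,
\end{aligned}
\end{equation}
where $h_\pm=2(1+\kappa^2)\pm2\sqrt{1-\kappa^2+\kappa^4}$. The component of $\xi$ orthogonal to the subspace of the pendulum obeys
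\begin{equation}
\ddot\psi+(q+2E+3z)\psi=0,\label{perp}
\end{equation}
which is the case $\ell=2$ with $h=(q+2E+3z_1)/\Omega^2$. The first two intervals lie below $q=\frac32(z_1+z_3)\le0$, and the third is band III.

If $L=0$, the motion is along a great circle and two components obey (\ref{perp}). The component along the circle obeys $\ddot\psi+(q+z)\psi=0$. This is the case $\ell=1$, with the band $E+z_2<2q<E+z_1$ of Refs.~\cite{gks,esss}. The roots of $P$ are now $\pm1$ and $-E$, so that (\ref{edges}) becomes
\begin{equation}
(q_1,q_2,q_3)=
\begin{cases}
\left(\frac32(1-E),\ \sqrt{3+E^2}-E,\ \frac12(1+E)\right),&E\le1,\\[2mm]
\left(\frac12(E-1),\ \frac12(E+1),\ \sqrt{3+E^2}-E\right),&E\ge1.
\end{cases}\label{L0}
\end{equation}
Thus one of I and II is the sine-Gordon band and the other coincides with III, which proves (\ref{bands}) for $L=0$.

The real problem is posed by the two coupled components when $L\ne0$. Since $P(\pm1)=-L^2$, we then have $z_3<-1<z_2<z_1<1$. Take $\xi$ in the subspace of the pendulum and introduce
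\begin{equation}
\zeta=e\cdot\xi,\qquad a=\dot n\cdot\xi,\qquad \epsilon=\dot n\cdot\dot\xi-\zeta .
\end{equation}
Here $\epsilon$ is the fluctuation of the energy density. The scalar products of $\xi$ and $\dot\xi$ with the vectors $n,\dot n,e$ are $(0,a,\zeta)$ and $(-a,\epsilon+\zeta,\dot\zeta)$. The Gram matrix of these three vectors is $T$-periodic and has determinant $|\dot n|^2(1-z^2)-\dot z^2=L^2$. Hence the change of variables from $(\xi,\dot\xi)$ to $(\epsilon,a,\zeta,\dot\zeta)$ is bounded and has a bounded inverse. Using $\ddot n=e-(2E+3z)n$, we obtain from (\ref{lin})
\begin{gather}
\dot\epsilon=-qa,\qquad \dot a=\epsilon+2\zeta,\label{sys1}\\
R\equiv\ddot\zeta+(q+2E+6z)\zeta+2z\epsilon=0 .\label{sys2}
\end{gather}

We claim that this system splits into two second order equations. Let $\rho$ be either root of
\begin{equation}
q=Q(\rho)\equiv\tfrac14L^2\rho^2+(1-E^2)\rho-3E ,\label{curve}
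\end{equation}
put $W=3+\rho(z+E)$, and consider
\begin{equation}
W\ddot\epsilon-\dot W\dot\epsilon+q(W-2)\epsilon=0\label{red}
\end{equation}
on a time interval where $W\neq0$. Given a solution, define $a$ and $\zeta$ by (\ref{sys1}). Then (\ref{red}) and its time derivative read
\begin{equation}
2W\zeta=\rho\dot z\,a-2\epsilon,\qquad 2W\dot\zeta=(\rho\ddot z+2q)\,a+\rho\dot z\,\epsilon .\label{constraint}
\end{equation}
We differentiate once more, use $d\ddot z/dt=-(2E+6z)\dot z$, and eliminate $\rho\dot za$ by the first relation. This gives
\begin{equation}
WR=(\rho\ddot z+2q)\zeta-\rho\dot z\dot\zeta+\left[\rho(1-z^2)-2E\right]\epsilon .
\end{equation}
When (\ref{constraint}) is inserted, $a$ cancels and we are left with
\begin{equation}
\begin{aligned}
2W^2R&=\left\{2W\left[\rho(1-z^2)-2E\right]-2\rho\ddot z-\rho^2\dot z^2-4q\right\}\epsilon\\
&=4\,[Q(\rho)-q]\,\epsilon=0 .
\end{aligned}
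\end{equation}
All dependence on $z$ has dropped out by (\ref{P}). Therefore each root $\rho$ gives a two dimensional space of solutions of (\ref{sys1}) and (\ref{sys2}). That system is linear with coefficients analytic for all real $t$. The solutions thus extend analytically to all times, and (\ref{constraint}) continues to hold.

Eq.~(\ref{red}) can be integrated by Hermite's device of finding two solutions whose product is a polynomial in $z$, which was also used in \cite{gks}. Define the constants
\begin{equation}
p=2q\rho,\qquad D=(1-E^2)\rho^2-12E\rho-27,\qquad S=D+p\,(10+2E\rho-p),\label{S}
\end{equation}
and the functions $Y=p(W+1)+D$ and $H=W^2-p(W-1)$. Expressing $z$ through $W$ and eliminating $L^2$ by (\ref{curve}), one finds
\begin{equation}
\rho^3P=-2W^3+(18+4E\rho)W^2+2DW-2(D+p).
\end{equation}
The right side times $p/2$ equals $SW^2-YH$. Since $\dot Y=p\rho\dot z$, this means that
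\begin{equation}
\dot Y^2=4q\,(SW^2-YH).\label{Y}
\end{equation}
On an interval where $W$ and $Y$ do not vanish, the solutions are
\begin{equation}
\epsilon_\pm=\sqrt Y\,\exp\left(\pm\sqrt{qS}\int^t\frac WY\,dt\right).\label{sol}
\end{equation}
For $\rho=0$ this is immediate, since $W=3$ and $Y=S=-27$. For $\rho\ne0$, differentiation of (\ref{Y}) gives $p\ddot Y=2q(2SW-pH-YH')$, where $H'=2W-p$. Together with (\ref{Y}) and $\dot Y=p\dot W$, this yields
\begin{equation}
\frac{W\ddot\epsilon_\pm-\dot W\dot\epsilon_\pm}{\epsilon_\pm}
=\frac{W\ddot Y+2qWH-\dot W\dot Y}{2Y}
=\frac qp\,(2H-WH')=q(2-W),
\end{equation}
as required. The Wronskian is $2\sqrt{qS}\,W$, so the two solutions are independent when $S\ne0$.

The behavior of (\ref{sol}) depends on the sign of $S$. With $q=Q(\rho)$, $S$ is a polynomial of degree six in $\rho$ with leading coefficient $-L^4/4$, and all its zeros can be found. Suppose that, for one of the roots $z_i$,
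\begin{equation}
(1-z_i^2)\rho^2-2(E-z_i)\rho-3=0 .\label{gamma}
\end{equation}
Because $L^2=2(E+z_i)(1-z_i^2)$, Eq.~(\ref{curve}) reduces to
\begin{equation}
q=(1-z_i^2)\rho-\tfrac32(E-z_i)=\frac3\rho+\tfrac12(E-z_i).\label{qrho}
\end{equation}
Hence $p=6+(E-z_i)\rho$. With this value, $S$ in (\ref{S}) equals the left side of (\ref{gamma}) and vanishes. By (\ref{vieta}) we have $(z_j-z_l)^2=(E-z_i)^2+4(1-z_i^2)$, so the values of $q$ at the two roots of (\ref{gamma}) are the solutions of
\begin{equation}
q^2+(E-z_i)\,q=\tfrac34(z_j-z_l)^2 .\label{quad}
\end{equation}
One of these is negative and the other is $q_i>0$. The last form in (\ref{qrho}) shows that different $z_i$ cannot share a root $\rho$. We have thus found six distinct real zeros of $S$. They are simple, and there are no others.

In particular the parabola $Q$ takes negative values. For every $q\geq0$, Eq.~(\ref{curve}) therefore has two real roots $\rho_-<\rho_+$, one on each side of the interval where $Q<0$. By the first form in (\ref{qrho}), the zero with $q=q_i$ lies to the right of this interval if $z_i^2<1$ and to the left if $z_i^2>1$. So $q_1$ and $q_2$ belong to the branch $\rho_+$, and must be different, while $q_3$ belongs to $\rho_-$. If we lower $L$ to zero at fixed $E$, then $q_1$ and $q_2$ cannot cross, and (\ref{L0}) shows that $q_1<q_2$. Since $S<0$ at large $|\rho|$, we conclude that $S(\rho_-)>0$ exactly in band I and $S(\rho_+)>0$ exactly in band II.

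The two branches account for all solutions. To see this, suppose that a real solution satisfies (\ref{constraint}) for both values of $\rho$. Then $\epsilon=-3\zeta$ and $\dot za=2(z+E)\zeta$. Eqs.~(\ref{sys1}) give $\dot a=-\zeta$ and $\ddot a=-qa/3$. It follows that $(z+E)a^2$ is constant and that $a$ has a zero. But $z+E=\frac12|\dot n|^2>0$, so the solution vanishes. The two spaces are therefore independent and span the four dimensional solution space.

We must still show that $S>0$ is equivalent to growth. By analyticity, the relations
\begin{equation}
2Y\dot\epsilon_\pm=\left(\dot Y\pm2\sqrt{qS}\,W\right)\epsilon_\pm,\qquad \epsilon_+\epsilon_-=Y\label{first}
\end{equation}
hold at all times. Each first order equation has periodic coefficients and fixes its analytic solution up to a factor. Hence $\epsilon_\pm(t+T)=M^{\pm1}\epsilon_\pm(t)$ for some number $M$. If $S<0$, complex conjugation exchanges the two equations, so $|M|=1$ and the solutions are bounded. By continuity there is no exponential growth at $S=0$ either. If $S>0$, then $M$ is real, and the growth rate $\mu=\big|\ln|M|\big|/T$ is
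\begin{equation}
\mu=\frac{k\sqrt S}{T}\left|\int_0^T\frac{W\,dt}{p(W+1)+D}\right| .\label{rate}
\end{equation}
This follows by integrating the derivative of $\ln|\epsilon_+/\epsilon_-|$, with a principal value at any pole. In view of (\ref{sn}), it is a complete elliptic integral.

Could the integral vanish inside a band? The construction of $\epsilon_+$ also applies to complex $\rho$, and $M(\rho)$ is analytic near any point with $q>0$ and $S>0$. Eq.~(\ref{lin}) implies
\begin{equation}
\frac{d}{dt}\,{\rm Im}\,(\bar\xi\cdot\dot\xi)=-({\rm Im}\,q)\,|\xi|^2 .
\end{equation}
If $|M|=1$, then $\bar\xi\cdot\dot\xi$ is periodic, and so $q$ is real. Now suppose that $M=\pm1$ at a real point $\rho_0$ in a band. The function $M(\rho)$ is real on the real axis, and it is either constant or an open map. In both cases there are nonreal $\rho$ arbitrarily close to $\rho_0$ with $|M|=1$. Since $Q'(\rho_0)\ne0$, they give nonreal $q$, a contradiction. Thus $\mu>0$ throughout bands I and II, and (\ref{bands}) is proved for $z_1\ne z_2$.

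There remains $z_1=z_2$, where $\theta$ is constant. Up to an isospin rotation the solution is
\begin{equation}
n=(\cos\theta,\ \sin\theta\cos\omega t,\ \sin\theta\sin\omega t,\ 0),\qquad \omega^2\cos\theta=1 .\label{steady}
\end{equation}
This is the pion condensate of Son and Stephanov \cite{ss}, and for $\theta=0$ it is the true vacuum. Here $E=(1-3z^2)/2z$ and $z_3=-(1+z^2)/2z$, and the bands (\ref{bands}) are empty. Its stability follows from the usual energy argument. Let $\tau$ generate rotations of $(n_1,n_2)$. Up to a constant, the energy minus $\omega$ times the corresponding isospin is
\begin{equation}
\frac{F_\pi^2}{2}\int d^3x\left[\,|\dot n-\omega\tau n|^2+|\nabla n|^2+\omega^2n_3^2+\omega^2(n_0-\cos\theta)^2\right].\label{lyap}
\end{equation}
This conserved sum of squares vanishes on (\ref{steady}). Its quadratic part bounds $q|\xi|^2$, so no mode with $q>0$ grows. This completes the derivation.

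Two limits provide checks at $L\neq 0$. For constant $z$, Eqs.~(\ref{sys1}) and (\ref{sys2}) give waves of frequency $\nu$ with $(q-\nu^2)(q-\nu^2+4\Omega^2)=4qz$. A small oscillation of $z$ has frequency $2\Omega$, and it can decay into two such waves when $\nu=\Omega$. Since $2\Omega^2=E+3z$, this condition is exactly (\ref{quad}) for $i=1,2$, which is where band II opens. Next, at small amplitude the pion density is ${\cal N}\simeq E+1$, and (\ref{edges}) gives $q_3\simeq\frac12(\sqrt{4{\cal N}^2-3L^2}-{\cal N})$. This is the threshold for phase separation \cite{mixture} of a $\pi^+\pi^-$ gas with the low energy interaction $(3L^2-{\cal N}^2)/16$.

The growth rate also obeys a bound which is independent of $E$ and $L$. For real $\xi$ let $J=\xi\wedge\dot n+n\wedge\dot\xi$ be the fluctuation of the $O(4)$ charge density. Then $\dot J=-(e+qn)\wedge\xi$ and $J\cdot(n\wedge\xi)=\xi\cdot\dot\xi$. For any $\gamma>0$, the norm $N=|J|^2+\gamma^2|\xi|^2$ therefore satisfies
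\begin{equation}
\dot N=2J\cdot\left[\left((\gamma^2-q)n-e\right)\wedge\xi\right]\le\frac{1+|\gamma^2-q|}{\gamma}\,N .\label{norm}
\end{equation}
Choosing $\gamma^2=q$ or $\gamma^2=1-q$ and restoring units, we get
\begin{equation}
\mu\le\frac{m_\pi^2}{2k}\quad\mbox{for all }k,\qquad
\mu\le\sqrt{m_\pi^2-k^2}\quad\mbox{for }k^2\le\tfrac12m_\pi^2 .
\end{equation}
The second bound is attained at $n=-e$. For long waves, no uniform motion can exceed the rate given by the estimate of Ref.~\cite{huang} at $\theta=\pi$.

The distinction between steady and unsteady condensates survives in the nonlinear theory. Consider a periodic box. For a smooth solution that starts near (\ref{steady}), conservation of (\ref{lyap}) keeps the gradient energy small as long as the solution exists. For $z_1\ne z_2$, take the side of the box larger than $2\pi/\sqrt{q_3}$, so that its lowest mode lies in band I. Evolve for a time $T$ and then apply the isospin rotation which returns the uniform solution to its initial data. This map is smooth near its fixed point for data $(n,\dot n)$ in the Sobolev space $H^3\times H^2$, because (\ref{eom}) is polynomial in $n$ and $\partial n$ and $H^2$ is an algebra. By (\ref{norm}), its derivative stretches the mode $k$ by at most $e^{T/2k}$. The spectrum outside any circle of radius greater than one thus consists of finitely many eigenvalues, and band I supplies one of modulus greater than one.

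We can now apply the strong unstable manifold theorem \cite{hps}. It states that if such a circle avoids the spectrum, there is a manifold tangent to the outer spectral subspace whose points have backward orbits converging to the fixed point. Hence there is a nonuniform solution of (\ref{eom}) which tends to the uniform one as $t\to-\infty$. In other words, arbitrarily small disturbances develop into an inhomogeneity of fixed size.

What does this imply for the misalignment mechanism? First, $\cos\theta<0$ is not the condition for instability. For example, take $z_1=4/5$ and $z_2=1/5$, so that $z_3=-29/25$ and $E=4/25$. Then $\cos\theta$ is always positive, yet modes grow for $k^2/m_\pi^2$ in $(0,\,0.18)$, $(1.54,\,1.72)$ and $(1.50,\,1.58)$. Second, an initially negative $(\mbox{mass})^2$ need not produce lasting growth. For release from rest at $\theta_0<\pi$, the two modes which turn the isospin direction have $(\mbox{mass})^2=m_\pi^2(3\cos\theta-2\cos\theta_0)$ by (\ref{perp}). They do not grow exponentially for $k^2<3m_\pi^2\cos^2(\theta_0/2)$. Third, the only misaligned condensates which are stable in a large volume are the states (\ref{steady}), and these have $\cos\theta>0$. If their isospin axis makes an angle $\beta$ with the $\pi^0$ direction, the time averaged neutral fraction is $\frac12\sin^2\beta$. Every uniform condensate with a neutral fraction above $1/2$ is therefore unstable.

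These statements are exact within a model that has clear limitations. The field is classical and its magnitude is fixed, which requires frequencies and momenta well below $m_\sigma$. We have left out expansion, dissipation and radiation through the surface of a domain. These matter in a collision, especially for band I, whose wavelengths exceed $20$~fm in the example above. Our results concern the survival of a uniform region and do not exclude a transient growth of correlations. We have also not treated the $U(1)_A$ phase or the $CP$ violation discussed in Ref.~\cite{huang}.

In summary, the fluctuations of a uniform misaligned vacuum can be found exactly at every energy and isospin density. The criterion $\cos\theta<0$ is replaced by the three bands (\ref{bands}), which contain the known sine-Gordon band as a limiting case. A large uniform condensate is stable if and only if it is the true vacuum or rotates steadily in isospin space.

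\end{document}
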